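\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On Centralizers and Noncommutative Weak Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannon, Cameron and Mukherjee proved that the finite--dimensional
subrepresentations of an ergodic $W^{*}$--dynamical system come from the
centralizer of the invariant state, and deduced that such a system is weakly
mixing exactly when it is disjoint from all compact systems. We give short,
self--contained proofs of both theorems. The first is reduced to counting
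monomials, and requires neither modular theory nor the trace theorem of
H{\o}egh-Krohn, Landstad and St{\o}rmer, which it yields as a corollary. For
the second, an explicit formula shows that abelian compact systems suffice.
\end{abstract}
\maketitle

\section{Introduction}

Since Furstenberg's work \cite{Fu}, one way to measure the randomness of a
dynamical system has been to list the systems from which it is disjoint. In
the classical theory the weakly mixing systems are the ones disjoint from all
compact systems. Duvenhage \cite{Du1,Du2} studied this characterization for
actions of abelian groups on von Neumann algebras, and Bannon, Cameron and
Mukherjee \cite{BCM} established it for ergodic actions of arbitrary separable
locally compact groups. The heart of their work is a rigidity theorem: if a
group acts ergodically on a von Neumann algebra $M$ and preserves a faithful
normal state $\varphi$, then every finite--dimensional invariant subspace of
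$L^{2}(M,\varphi)$ lies in the image of the centralizer $M^{\varphi}$.

Two proofs of this theorem appear in \cite{BCM}. The authors' proof
(Theorem~6.11 there\footnote{We use the numbering of the arXiv version.})
approximates the subspace by analytic vectors, passes to matrices over $M$,
and studies the polar and spectral decompositions of affiliated operators. A
shorter one, due to a referee (Remark~6.12 there), uses analytic vectors,
closed quadratic forms and the Bohr compactification. Both finish by invoking
the theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS} that the
invariant state of an ergodic action of a compact group is a trace. That
theorem, due to St{\o}rmer \cite{St} for abelian groups, carries much of the
difficulty. Its original proof plays the exponential growth of modular
eigenvalues in tensor powers against the polynomial growth supplied by Weyl's
dimension formula. Wassermann \cite{Wa} later approached it through equivariant
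$K$--theory, and Pinzari \cite{Pi} recast the growth argument in the language
of tensor categories and extended it to compact quantum groups.

We now outline a direct proof of the rigidity theorem (Theorem
\ref{Centralizer}). Let $\Omega$ be the cyclic vector of $\varphi$. Uniqueness
of the invariant normal state on the \emph{commutant} shows at once that an
orthonormal basis of a finite--dimensional invariant subspace has the form
$a_{1}\Omega,\dots,a_{n}\Omega$ with $a_{i}\in M$. It also shows that
$\varphi(ww^{*})\leq d\,\varphi(w^{*}w)$ whenever the orbit of $w\in M$ spans
a space of dimension at most $d$. If $w$ is a word of length $k$ in the
$a_{i}$, a count of monomials allows $d=(k+1)^{n^{2}}$. Summing over all words
and taking $k$-th roots gives $\sum_{i}\norm{a_{i}^{*}\Omega}^{2}\leq n$.
Finally, this inequality and its counterpart for $M'$ combine to put the
$a_{i}$ in the centralizer. Every operator in the argument is bounded, and no
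representation is decomposed into irreducibles.

The comparison of exponential with polynomial growth is the idea of \cite{HLS},
and the norm bound in Lemma \ref{Bounded} is of the kind that underlies their
multiplicity estimate and the referee's argument in \cite{BCM}. The monomial
count is the familiar bound on the dimension of a symmetric power. Our
contribution is to apply these to one word at a time, which removes the need
for Lie theory, and to use the symmetry between $M$ and $M'$ in place of
affiliated operators and the modular operator.

From the rigidity theorem we derive the two main results of \cite{BCM} on weak
mixing, Theorems 6.15 and 6.16 there, as Theorems \ref{Characterization} and
\ref{AbelianJoining} below. For an ergodic system that is not weakly mixing,
\cite{BCM} builds a nontrivial joining with an ergodic compact system that is
either finite--dimensional or abelian, according to whether a first candidate
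turns out to be trivial. We replace this case analysis by one formula, and the
compact system is always abelian.

The paper is organized as follows. Definitions are collected in \S2. The
rigidity theorem is proved in \S3 and applied to weak mixing in \S4. In \S5 we
note some consequences, including the trace theorem of \cite{HLS} for von
Neumann algebras.

\section{Preliminaries}

\subsection{$W^{*}$--Dynamical Systems}

A \textbf{system} $\mathfrak{M}=(M,\varphi,\beta,G)$ consists of a von Neumann
algebra $M$, a faithful normal state $\varphi$, and a continuous action $\beta$
of a locally compact group $G$ by $\varphi$--preserving automorphisms. It is
\textbf{ergodic} if the fixed point algebra $M^{G}$ is $\mathbb{C}1$.

We let $M$ act on $\mathcal{H}=L^{2}(M,\varphi)$, with cyclic and separating
vector $\Omega$, and put $\mathcal{H}_{0}=\mathcal{H}\ominus\mathbb{C}\Omega$.
Inner products are linear in the first variable. The formula
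$V_{g}x\Omega=\beta_{g}(x)\Omega$ defines a strongly continuous unitary
representation of $G$ that fixes $\Omega$ and satisfies
$V_{g}xV_{g}^{*}=\beta_{g}(x)$. Invariance of a subspace of $\mathcal{H}$
always refers to $V$. The \textbf{centralizer} is the von Neumann algebra
\[
M^{\varphi}=\{a\in M:\varphi(ax)=\varphi(xa)\text{ for all }x\in M\}.
\]

\subsection{Joinings}

Let $\mathfrak{N}=(N,\rho,\alpha,G)$ be a second system, with cyclic vector
$\Omega_{\rho}$. We use joinings in the form in which disjointness is defined
in \cite[\S5]{BCM}.

\begin{definition}
A \textbf{joining} from $\mathfrak{N}$ to $\mathfrak{M}$ is a unital completely
positive map $\Phi:N\rightarrow M$ such that
\[
\varphi\circ\Phi=\rho,\qquad
\Phi\circ\alpha_{g}=\beta_{g}\circ\Phi,\qquad
\Phi\circ\sigma_{t}^{\rho}=\sigma_{t}^{\varphi}\circ\Phi
\]
for all $g\in G$ and $t\in\mathbb{R}$, where $\sigma^{\rho}$ and
$\sigma^{\varphi}$ are the modular groups. The set of these maps is
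$J_{m}(\mathfrak{N},\mathfrak{M})$. The joining $\rho(\cdot)1$ is called
\textbf{trivial}, and two systems are \textbf{disjoint} if all joinings between
them are trivial. We call $\mathfrak{N}$ a \textbf{subsystem} of $\mathfrak{M}$
if $J_{m}(\mathfrak{N},\mathfrak{M})$ contains an injective $*$--homomorphism,
and a nontrivial one if also $N\neq\mathbb{C}1$.
\end{definition}

In \cite{BCM} disjointness is defined using one direction and then shown to be
symmetric. We will treat both directions explicitly, so this symmetry is not
needed.

Because modular groups occur in the definition of a joining, \S4 and \S5 use
the standard facts that $\sigma^{\varphi}$ preserves $\varphi$ and has fixed
point algebra $M^{\varphi}$. In \S4 we also use the Kadison--Schwarz inequality
$\Phi(x)^{*}\Phi(x)\leq\Phi(x^{*}x)$ for unital completely positive maps, and
the fact that a positive map with abelian domain or range is completely
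positive. See \cite{Ta} for these results.

\subsection{Weak Mixing and Compactness}

Call a vector of a unitary representation \textbf{compact} if its orbit is
totally bounded. Compact vectors form a closed subspace that contains all
finite--dimensional invariant subspaces, and bounded intertwiners send compact
vectors to compact vectors.

\begin{definition}
The system $\mathfrak{M}$ is \textbf{compact} if $x\Omega$ is compact for every
$x\in M$. It is \textbf{weakly mixing} if, given $\varepsilon>0$ and a finite
set $F\subseteq\ker\varphi$, some $g\in G$ satisfies
$\abs{\varphi(\beta_{g}(x)y)}<\varepsilon$ for all $x,y\in F$.
\end{definition}

The next lemma is classical (cf.\ \cite{BR}). We include the usual proof.

\begin{lemma}\label{Classical}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\mathfrak{M}$ is weakly mixing.
\item[(b)] $\mathcal{H}_{0}$ contains no nonzero compact vector.
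\item[(c)] $\mathcal{H}_{0}$ contains no nonzero finite--dimensional invariant
subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(\beta_{g}(x)y)=\langle y\Omega,V_{g}x^{*}\Omega\rangle$, and
$(\ker\varphi)\Omega$ is dense in $\mathcal{H}_{0}$. So (a) says that for every
$\varepsilon>0$ and every finite $E\subseteq\mathcal{H}_{0}$ there is a $g$
with $\abs{\langle V_{g}\xi,\eta\rangle}<\varepsilon$ for all $\xi,\eta\in E$.

If $\xi\in\mathcal{H}_{0}$ is a compact unit vector, choose
$\eta_{1},\dots,\eta_{m}$ in its orbit so that each $V_{g}\xi$ is within
distance $1$ of some $\eta_{j}$. Then
$\max_{j}\abs{\langle V_{g}\xi,\eta_{j}\rangle}\geq 1/2$ for all $g$. Thus (a)
implies (b), and clearly (b) implies (c).

Suppose that (a) fails for $E$ and $\varepsilon$. The operator
$T=\sum_{\xi\in E}\langle\,\cdot\,,\xi\rangle\xi$ on $\mathcal{H}_{0}$ satisfies
\[
\Tr(V_{g}TV_{g}^{*}T)=\sum_{\xi,\eta\in E}
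\abs{\langle V_{g}\xi,\eta\rangle}^{2}\geq\varepsilon^{2},\qquad g\in G.
\]
In the Hilbert--Schmidt class, let $T_{0}$ be the element of least norm in the
closed convex hull of $\{V_{g}TV_{g}^{*}:g\in G\}$. It is positive, commutes
with $V$ by uniqueness, and is nonzero since $\Tr(T_{0}T)\geq\varepsilon^{2}$.
Its eigenspace for a positive eigenvalue violates (c).
\end{proof}

\section{Finite--Dimensional Invariant Subspaces}

Throughout this section $\mathfrak{M}$ is ergodic. The topology of $G$ plays no
role. We use only the following data: a von Neumann algebra $M$ on
$\mathcal{H}$, a cyclic and separating unit vector $\Omega$, and a unitary
representation $V$ that fixes $\Omega$ and normalizes $M$, with
$M^{G}=\mathbb{C}1$. Note that $\Omega$ is also cyclic and separating for $M'$,
and that $V$ also normalizes $M'$.

\subsection{Averaging and Boundedness}

We start with the averaging argument of Kov\'{a}cs and Sz\H{u}cs \cite{KS}.

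\begin{lemma}\label{Averaging}
Every $G$--invariant normal functional $\psi$ on $M$ equals $\psi(1)\varphi$.
Moreover, $(M')^{G}=\mathbb{C}1$.
\end{lemma}

\begin{proof}
Let $C$ be the $w^{*}$--closed convex hull of the orbit of $x\in M$. The set
$C\Omega$ is convex, weakly compact and invariant, so its unique vector
$y\Omega$ of least norm, with $y\in C$, is fixed by $V$. As $\Omega$ is
separating, $y\in M^{G}$, say $y=\lambda1$. Both $\psi$ and $\varphi$ are
constant on $C$. Hence $\psi(x)=\lambda\psi(1)=\varphi(x)\psi(1)$.

If $x'\in(M')^{G}$, apply this to $\psi(x)=\langle xx'\Omega,\Omega\rangle$.
Since $M\Omega$ is dense we get $x'\Omega=\psi(1)\Omega$, and so $x'=\psi(1)1$.
\end{proof}

The data listed above are therefore symmetric in $M$ and $M'$. In particular,
\emph{every lemma of this section also holds for $M'$}, with the vector state
of $\Omega$ in place of $\varphi$.

\begin{lemma}\label{Bounded}
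Let $\mathcal{K}\subseteq\mathcal{H}$ be an invariant subspace of dimension
$n<\infty$. Each $\xi\in\mathcal{K}$ equals $a\Omega$ for a unique $a\in M$,
and $\norm{a}^{2}\leq n\norm{\xi}^{2}$.
\end{lemma}

\begin{proof}
We may assume $\norm{\xi}=1$. The projection $P$ onto $\mathcal{K}$ commutes
with $V$, so $x'\mapsto\Tr(Px')$ is an invariant normal functional on $M'$. By
Lemma \ref{Averaging} for $M'$,
\[
\norm{x'\xi}^{2}\leq\Tr(Px'^{*}x')=n\norm{x'\Omega}^{2},\qquad x'\in M'.
\]
Thus $x'\Omega\mapsto x'\xi$ extends to an operator $a$ of norm at most
$\sqrt{n}$. It commutes with $M'$, so $a\in M$, and $a\Omega=\xi$. Uniqueness
holds because $\Omega$ is separating.
\end{proof}

Suppose that the orbit of $w\in M$ spans a space of dimension at most $d$.
Applying Lemma \ref{Bounded} to the span of the orbit of $w\Omega$, we obtain
\begin{equation}\label{Eq:OneWord}
\varphi(ww^{*})\leq\norm{w}^{2}\leq d\,\varphi(w^{*}w).
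\end{equation}

\subsection{Counting Monomials}

The factor $d$ in Eq.~\eqref{Eq:OneWord} disappears when we sum over a basis.

\begin{lemma}\label{Counting}
Let $a_{1},\dots,a_{n}\in M$ be such that $a_{1}\Omega,\dots,a_{n}\Omega$ is an
orthonormal basis of an invariant subspace. Then
$\sum_{i}\norm{a_{i}^{*}\Omega}^{2}\leq n$.
\end{lemma}

\begin{proof}
We have $\beta_{g}(a_{i})=\sum_{j}u_{ji}(g)a_{j}$ for a unitary scalar matrix
$u(g)$. By unitarity, $\sum_{i}a_{i}^{*}a_{i}$ and $\sum_{i}a_{i}a_{i}^{*}$ are
fixed by $G$, hence scalar. Evaluating $\varphi$ on them gives
\begin{equation}\label{Eq:Sums}
\sum_{i}a_{i}^{*}a_{i}=n1,\qquad\sum_{i}a_{i}a_{i}^{*}=c1,
\qquad\text{where }c=\sum_{i}\norm{a_{i}^{*}\Omega}^{2}.
\end{equation}
For $I=(i_{1},\dots,i_{k})\in\{1,\dots,n\}^{k}$ put
$w_{I}=a_{i_{1}}\cdots a_{i_{k}}$. Using Eq.~\eqref{Eq:Sums} $k$ times, we find
$\sum_{I}w_{I}^{*}w_{I}=n^{k}1$ and $\sum_{I}w_{I}w_{I}^{*}=c^{k}1$.

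Now fix $I$ and expand
\[
\beta_{g}(w_{I})=\sum_{j_{1},\dots,j_{k}}
u_{j_{1}i_{1}}(g)\cdots u_{j_{k}i_{k}}(g)\;a_{j_{1}}\cdots a_{j_{k}}.
\]
The right side is a polynomial of degree $k$ in the $n^{2}$ scalars
$u_{ji}(g)$, whose coefficients lie in $M$ and do not depend on $g$. There are
at most $(k+1)^{n^{2}}$ distinct monomials, since each exponent is between $0$
and $k$. After collecting terms, we see that the orbit of $w_{I}$ lies in the
span of at most $(k+1)^{n^{2}}$ coefficients. By Eq.~\eqref{Eq:OneWord},
\[
c^{k}=\sum_{I}\varphi(w_{I}w_{I}^{*})
\leq(k+1)^{n^{2}}\sum_{I}\varphi(w_{I}^{*}w_{I})=(k+1)^{n^{2}}n^{k}.
\]
Taking $k$-th roots and letting $k\rightarrow\infty$ gives $c\leq n$.
\end{proof}

\subsection{The Centralizer}

It remains to compare the two sides.

\begin{theorem}\label{Centralizer}
If $\mathfrak{M}$ is ergodic, then every finite--dimensional invariant subspace
$\mathcal{K}$ of $L^{2}(M,\varphi)$ is contained in $M^{\varphi}\Omega$.
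\end{theorem}

\begin{proof}
Let $\xi_{1},\dots,\xi_{n}$ be an orthonormal basis of $\mathcal{K}$. By Lemma
\ref{Bounded} for $M$ and for $M'$, we can write
$\xi_{i}=a_{i}\Omega=b_{i}\Omega$ with $a_{i}\in M$ and $b_{i}\in M'$. Since
$b_{i}$ commutes with $a_{i}^{*}$,
\[
\langle a_{i}^{*}\Omega,b_{i}^{*}\Omega\rangle
=\langle b_{i}\Omega,a_{i}\Omega\rangle=1.
\]
Lemma \ref{Counting} for $M$ and for $M'$ now gives
\[
\sum_{i}\norm{a_{i}^{*}\Omega-b_{i}^{*}\Omega}^{2}
=\sum_{i}\norm{a_{i}^{*}\Omega}^{2}+\sum_{i}\norm{b_{i}^{*}\Omega}^{2}-2n\leq0.
\]
Hence $a_{i}^{*}\Omega=b_{i}^{*}\Omega$, and for every $x\in M$,
\[
\varphi(a_{i}x)=\langle x\Omega,b_{i}^{*}\Omega\rangle
=\langle xb_{i}\Omega,\Omega\rangle=\varphi(xa_{i}).\qedhere
\]
\end{proof}

\begin{remark}
Commutativity of the entries $u_{ji}(g)$ is what makes the number of monomials
polynomial in $k$. Some such input is unavoidable, since Wang \cite{Wang}
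found ergodic actions of compact quantum groups of Kac type on type III
factors. See \cite{Pi} for the role of growth in that setting.
\end{remark}

\section{Characterization of Weak Mixing}

Let $\mathfrak{M}$ be ergodic and not weakly mixing. By Lemma \ref{Classical}
and Theorem \ref{Centralizer}, there is a finite--dimensional
$\beta$--invariant subspace
\begin{equation}\label{Eq:F}
\{0\}\neq F\subseteq M^{\varphi}\cap\ker\varphi.
\end{equation}
Replacing $F$ by $F+F^{*}$, we may assume that $F=F^{*}$. We will obtain both a
joining and a subsystem from $F$. As in \cite{BCM}, and classically in
\cite{Ma}, the first step is to close up the action on $F$ to a compact group.

\begin{theorem}\label{AbelianJoining}
Let $\mathfrak{M}$ be an ergodic system such that $\mathcal{H}_{0}$ has a
nonzero finite--dimensional invariant subspace. Then there is an ergodic
compact system $\mathfrak{N}$, with $N$ abelian, such that both
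$J_{m}(\mathfrak{M},\mathfrak{N})$ and $J_{m}(\mathfrak{N},\mathfrak{M})$
contain nontrivial joinings.
\end{theorem}

\begin{proof}
Take $F=F^{*}$ as in Eq.~\eqref{Eq:F}, with the inner product
$\varphi(y^{*}x)$. Let $K$ be the closure of $\{\beta_{g}|_{F}:g\in G\}$ in the
unitary group of $F$, and write $gk$ for $\beta_{g}|_{F}\circ k$. Let
$N=L^{\infty}(K)$, let $\rho$ be the integral against normalized Haar measure,
and put $\alpha_{g}(f)(k)=f(g^{-1}k)$. The homomorphism $G\rightarrow K$ is
continuous with dense range, and $K$ is compact and acts continuously on
$L^{2}(K)$. Hence $\mathfrak{N}=(N,\rho,\alpha,G)$ is an ergodic compact
system.

Choose $a=a^{*}\in F$ with operator norm $1$, and put $h_{k}=1+k(a)$ for
$k\in K$. Each $k(a)\in F$ is a norm limit of elements $\beta_{g}(a)$, so it is
a self--adjoint contraction. Thus
\begin{equation}\label{Eq:Densities}
0\leq h_{k}\in M^{\varphi},\qquad\varphi(h_{k})=1,\qquad
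\beta_{g}(h_{k})=h_{gk},\qquad\int_{K}h_{k}\,dk=1.
\end{equation}
For the last identity, note that the integral is fixed by $G$, hence scalar,
and that $\varphi$ takes the value $1$ on it. Define $\Psi:M\rightarrow N$ and
$\Phi:N\rightarrow M$ by
\[
\Psi(x)(k)=\varphi(h_{k}x)=\varphi(h_{k}^{1/2}xh_{k}^{1/2}),\qquad
\Phi(f)=\int_{K}f(k)h_{k}\,dk.
\]
By Eq.~\eqref{Eq:Densities} and invariance of Haar measure, both maps are
positive, unital, state--preserving and equivariant. They are completely
positive because $N$ is abelian. They intertwine the modular groups because
$\sigma^{\rho}$ is trivial, while $\sigma^{\varphi}$ preserves $\varphi$ and
fixes every $h_{k}$. So both are joinings.

The function $f=\Psi(a)$ is real and continuous, and its value at the identity
of $K$ is $\varphi(a^{2})>0$. Since $\varphi(a)=0$, this shows that $\Psi$ is
nontrivial. Likewise $\varphi(\Phi(f)a)=\int_{K}f(k)^{2}\,dk>0$, so $\Phi(f)$
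is not a scalar and $\Phi$ is nontrivial.
\end{proof}

\begin{theorem}\label{Characterization}
The following conditions on an ergodic system $\mathfrak{M}$ are equivalent:
\begin{enumerate}
\item $\mathfrak{M}$ is weakly mixing.
\item $\mathfrak{M}$ has no nontrivial compact subsystem.
\item $\mathfrak{M}$ is disjoint from every compact system.
\item $\mathfrak{M}$ is disjoint from every ergodic compact system whose
algebra is abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. We use an intertwiner, as in \cite[Theorem 6.8]{BCM}. Let
$\mathfrak{N}$ be compact. If $\Phi\in J_{m}(\mathfrak{N},\mathfrak{M})$, then
by the Kadison--Schwarz inequality $x\Omega_{\rho}\mapsto\Phi(x)\Omega$ extends
to an equivariant contraction $T:L^{2}(N,\rho)\rightarrow\mathcal{H}$, with
$T\Omega_{\rho}=\Omega$ and $T^{*}\Omega=\Omega_{\rho}$. For a joining in the
other direction, let $T$ be the adjoint of the corresponding contraction. It
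has the same properties. In either case $T$ sends $\Omega_{\rho}^{\perp}$ to
compact vectors in $\mathcal{H}_{0}$, and these vanish by Lemma
\ref{Classical}. Hence $T=\langle\,\cdot\,,\Omega_{\rho}\rangle\Omega$, and the
joining is trivial.

$(3)\Rightarrow(2)$. The embedding of a nontrivial subsystem is a nontrivial
joining.

$(2)\Rightarrow(1)$. Suppose that $\mathfrak{M}$ is not weakly mixing, and take
$F=F^{*}$ as in Eq.~\eqref{Eq:F}. Let $A$ be the unital algebra generated by
$F$, and let $N=A''$. Then $N$ is $\beta$--invariant and
$\mathbb{C}1\neq N\subseteq M^{\varphi}$. Both $\sigma^{\varphi}$ and the
modular group of the trace $\varphi|_{N}$ are trivial on $N$, so the inclusion
makes $N$ a subsystem. For each $k$, the products of at most $k$ elements of
$F$ span a finite--dimensional invariant subspace. Therefore every vector in
$\overline{A\Omega}\supseteq N\Omega$ is compact, and so is the subsystem.

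Finally, $(3)\Rightarrow(4)$ is immediate, and $(4)\Rightarrow(1)$ follows from
Lemma \ref{Classical} and Theorem \ref{AbelianJoining}.
\end{proof}

\section{Some Consequences}

The following results of \cite[Theorem 6.10 and \S7]{BCM} need no separate
argument.

\begin{corollary}
Let $\mathfrak{M}$ be ergodic.
\begin{enumerate}
\item If a unit vector $\xi$ spans an invariant subspace, then $\xi=a\Omega$
for a unitary $a\in M^{\varphi}$.
\item If $M^{\varphi}=\mathbb{C}1$, then $\mathfrak{M}$ is weakly mixing.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Theorem \ref{Centralizer} gives $\xi=a\Omega$ with $a\in M^{\varphi}$.
By Eq.~\eqref{Eq:Sums}, $a^{*}a=1$ and $aa^{*}=\varphi(aa^{*})1=1$. Statement
(2) follows from Theorem \ref{Centralizer} and Lemma \ref{Classical}.
\end{proof}

Since we have not used the trace theorem of \cite{HLS}, we can now deduce it.

\begin{corollary}[H{\o}egh-Krohn--Landstad--St{\o}rmer]
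If $\mathfrak{M}$ is ergodic and $G$ is compact, then $\varphi$ is a trace.
\end{corollary}

\begin{proof}
By the Peter--Weyl theorem, the finite--dimensional invariant subspaces span a
dense subspace of $\mathcal{H}$. So $M^{\varphi}\Omega$ is dense, by Theorem
\ref{Centralizer}. The unitaries $x\Omega\mapsto\sigma_{t}^{\varphi}(x)\Omega$
fix this subspace pointwise and are therefore the identity. Thus
$M=M^{\varphi}$.
\end{proof}

\begin{thebibliography}{Wang}

\bibitem[BCM]{BCM} J. Bannon, J. Cameron and K. Mukherjee,
\emph{On noncommutative joinings}, arXiv:1905.06719.

\bibitem[BR]{BR} V. Bergelson and J. Rosenblatt,
\emph{Mixing actions of groups}, Illinois J. Math. \textbf{32} (1988), 65--80.

\bibitem[Du1]{Du1} R. Duvenhage,
\emph{Ergodicity and mixing of $W^{*}$-dynamical systems in terms of joinings},
arXiv:0803.2147.

\bibitem[Du2]{Du2} R. Duvenhage,
\emph{Relatively independent joinings and subsystems of $W^{*}$-dynamical
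systems}, arXiv:1005.2849.

\bibitem[Fu]{Fu} H. Furstenberg,
\emph{Disjointness in ergodic theory, minimal sets, and a problem in
Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem[HLS]{HLS} R. H{\o}egh-Krohn, M. B. Landstad and E. St{\o}rmer,
\emph{Compact ergodic groups of automorphisms}, Ann. of Math. (2) \textbf{114}
(1981), 75--86.

\bibitem[KS]{KS} I. Kov\'{a}cs and J. Sz\H{u}cs,
\emph{Ergodic type theorems in von Neumann algebras}, Acta Sci. Math. (Szeged)
\textbf{27} (1966), 233--246.

\bibitem[Ma]{Ma} G. W. Mackey,
\emph{Ergodic transformation groups with a pure point spectrum}, Illinois J.
Math. \textbf{8} (1964), 593--600.

\bibitem[Pi]{Pi} C. Pinzari,
\emph{Growth rates of dimensional invariants of compact quantum groups and a
theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer}, arXiv:1101.4534.

\bibitem[St]{St} E. St{\o}rmer,
\emph{Spectra of ergodic transformations}, J. Funct. Anal. \textbf{15} (1974),
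202--215.

\bibitem[Ta]{Ta} M. Takesaki,
\emph{Theory of Operator Algebras I, II}, Springer, 1979 and 2003.

\bibitem[Wang]{Wang} S. Wang,
\emph{Ergodic actions of universal quantum groups on operator algebras}, Comm.
Math. Phys. \textbf{203} (1999), 481--498.

\bibitem[Wa]{Wa} A. Wassermann,
\emph{Ergodic actions of compact groups on operator algebras. I. General
theory}, Ann. of Math. (2) \textbf{130} (1989), 273--319.

\end{thebibliography}

\end{document}
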